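\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp conditions for the recurrence time theorem]{Sharp conditions for the recurrence time theorem in systems of infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for an infinite measure preserving system to satisfy an Ornstein--Weiss theorem with some deterministic rescaling of the return time. It holds for every pointwise dual ergodic system, with no mixing and no regular variation. We show that the accompanying hypothesis on the partition is optimal in terms of the return time law, and we determine the return sequences for which suitable partitions always exist. We apply the method to balls for interval maps with an arbitrarily flat indifferent fixed point. We also prove that the planar simple random walk has no factor of finite entropy, which answers a question of Aaronson and Park.
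\end{abstract}

\maketitle

\section{Introduction}

In a conservative system almost every orbit comes back to each set of positive measure in which it starts. Quantitative recurrence asks how long this takes when the set is small. Two families of sets are customary. For balls in a metric space, the return time $\tau_r(x)$ to $B(x,r)$ is governed by the local dimension (\cite{Bo}, \cite{BS}). For the cylinders $\xi_n(x)$ of a partition $\xi$, where $\xi_n=\bigvee_{i=0}^{n-1}T^{-i}\xi$, the return time
$$R_n(x)=\min\{j\ge1: T^jx\in\xi_n(x)\}$$
is governed by the entropy. Ornstein and Weiss \cite{OW} proved that $\frac1n\log R_n$ converges a.e.\ to the entropy of $\xi$ when $T$ is ergodic and preserves a probability.

When the invariant measure $\mu$ is infinite, entropy is understood in the sense of Krengel \cite{Kr}, and the time $n$ is replaced by a Birkhoff sum $S_n(f)=\sum_{i<n}f\circ T^i$ with $f\in L^1$ and $\int f\,d\mu>0$. The Shannon--McMillan--Breiman theorem holds in this form for quasi-finite partitions, that is, when the partition induced on a set of finite measure has finite Shannon entropy (\cite{KS}, \cite{AP}). For return times, Galatolo, Kim and Park \cite{GKP} obtained
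\begin{equation}\label{gkp}
\lim_{n\to\infty}\frac{\log R_n}{S_n(f)}=\frac{h_\mu(T)}{\alpha\int f\,d\mu}\quad\text{a.e.}
\end{equation}
for generators. They assume a Darling--Kac set with a mixing return time process, and a return sequence which is regularly varying of index $\alpha$. For general systems they obtained a formula for the $\limsup$, and they showed that the limit need not exist. For $\alpha=0$, formula (\ref{gkp}) does not identify the growth of $R_n$.

Later work has mostly concerned systems with more structure. Almost sure recurrence rates were found for $\mathbb Z^2$- and $\mathbb Z$-extensions of hyperbolic systems (\cite{PS}, \cite{Y}), and power laws for hitting times were found when the induced map mixes rapidly \cite{GHPZ}. Limit distributions under regular variation are studied in \cite{RZ} and \cite{BT}. We take from \cite{PS} and \cite{RZ} the idea of applying a nonlinear function to the return time.

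In this work we ask when there is any nondecreasing function $\psi$ with
\begin{equation}\label{main}
\lim_{n\to\infty}\frac{\psi(R_n)}{S_n(f)}=\frac{h_\mu(T,\xi)}{\int f\,d\mu}\quad\text{a.e.}
\end{equation}
In Section 2 we answer this for every conservative ergodic system and every quasi-finite partition of positive entropy. Such a $\psi$ exists if and only if some set $B$ of finite positive measure satisfies
$$\log\sum_{k<n}\mu(B\cap T^{-k}B)\ \sim\ \log\frac{n}{\mu(\bigcup_{k<n}T^{-k}B)},$$
and then either side can serve as $\psi(n)$ (Theorem \ref{criterion}). For an arbitrary $\psi$ we compute both the $\limsup$ and the $\liminf$ (Theorem \ref{general}).

In Section 3 we show that (\ref{main}) holds for \emph{every} pointwise dual ergodic system, with $\psi$ the logarithm of the return sequence $a(n)$ (Theorem \ref{pde}). This removes from (\ref{gkp}) the Darling--Kac set, the mixing and the regular variation, and it gives the actual growth when $\alpha=0$. In Section 4 we treat balls for maps with an indifferent fixed point of any order of tangency.

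One would like (\ref{main}) to hold with no hypothesis other than finite entropy. Section 5 shows that this is false. A rescaling $\psi$ may fail to exist even for boundedly rationally ergodic systems. Moreover, for every return time law of infinite Shannon entropy there is a pointwise dual ergodic system of finite entropy in which the formula of Theorem \ref{pde} fails for \emph{all} partitions (Theorem \ref{sharp}). In terms of the return sequence, the exact threshold is $\sum 1/(na(n))<\infty$. We do not characterize the individual partitions which satisfy (\ref{main}) without being quasi-finite.

The same estimates show, in the last section, that the simple random walk on $\mathbb Z^2$ is not quasi-finite and has no factor of finite entropy. Both questions were left open in \cite[\S3]{AP}, and we know of no earlier answer.

\section{General case}

Throughout, $T$ is a conservative ergodic measure preserving transformation of a standard $\sigma$-finite space $(X,\mathcal A,\mu)$ with $\mu(X)=\infty$. It need not be invertible. Let $\mathcal F$ be the family of sets of finite positive measure. For $A\in\mathcal F$ we write $\varphi_A$ for the first return time, $T_A$ for the induced map and $\mu_A$ for the normalized restriction of $\mu$. The Krengel entropy $h_\mu(T)=\mu(A)h_{\mu_A}(T_A)$ does not depend on $A$, by Abramov's formula. The function $f$ is always integrable with $\int f\,d\mu>0$.

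We use Hopf's theorem, $S_n(f)/S_n(1_A)\to\int f\,d\mu/\mu(A)$ a.e., and Kac's formula (see \cite{A}),
\begin{equation}\label{kac}
\int_C S_{\varphi_C}(1_A)\,d\mu=\mu(A)\qquad\text{if }\mu(C)>0 .
\end{equation}
For ergodic probability preserving systems we use the Ornstein--Weiss theorem for finite partitions (\cite{OW}, \cite[\S II.5]{Sh}), and the a.e.\ Shannon--McMillan--Breiman theorem for countable partitions of finite Shannon entropy $H$ \cite{C}.

A \emph{partition} $\xi$ of $X$ will always be countable and have an atom in $\mathcal F$. A \emph{core} of $\xi$ is a set $A\in\mathcal F$ which is a union of atoms. The induced partition $\xi_A$ divides $A$ according to the word $\xi(x),\xi(Tx),\dots,\xi(T^{\varphi_A(x)-1}x)$. Put
$$h_\mu(T,\xi)=\mu(A)\sup\{h_{\mu_A}(T_A,\eta):\eta\text{ finite and coarser than }\xi_A\}.$$
This is the Krengel entropy of the factor generated by $\xi$. So it does not depend on the core, and it equals $h_\mu(T)$ for a generator. We call $\xi$ \emph{quasi-finite} if $H(\xi_A)<\infty$ for some core $A$. Note that $R_n\to\infty$ a.e. Indeed, a point with bounded $R_n$ has a periodic name, whereas the visits to $A$ have density zero.

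The first lemma is a form of \cite[Lemma 2.1]{GKP} which is valid on all of $X$. The upper bound uses the argument of \cite{WZ}.

\begin{lemma}\label{first}
Suppose that $\xi$ is quasi-finite or that $h_\mu(T,\xi)=\infty$. Then for every $A\in\mathcal F$,
$$\lim_{n\to\infty}\frac{\log S_{R_n}(1_A)}{S_n(f)}=\frac{h_\mu(T,\xi)}{\int f\,d\mu}\quad\text{a.e.}$$
\end{lemma}

\begin{proof}
By Hopf's theorem we may assume that $f=1_A$ and that $A$ is a core, with $H(\xi_A)<\infty$ in the quasi-finite case. Put $\bar h=h_\mu(T,\xi)/\mu(A)$ and $\zeta_k=\bigvee_{i<k}T_A^{-i}\xi_A$. For $y\in A$ let $\rho_k(y)$ be the return time of $y$ to $\zeta_k(y)$ under $T_A$.

Given $x$, let $m\ge0$ be least with $y=T^mx\in A$, and let $E=\xi_{m+1}(x)$. If $n>m$ and $k=S_n(1_A)(x)$, then
\begin{equation}\label{incl}
E\cap T^{-m}\zeta_k(y)\subset\xi_n(x)\subset T^{-m}\zeta_{k-1}(y).
\end{equation}
The second inclusion gives $T^{R_n(x)}y\in\zeta_{k-1}(y)$, and so
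\begin{equation}\label{low}
S_{R_n(x)}(1_A)(x)\ge\rho_{k-1}(y)-m .
\end{equation}
Coarsening a partition can only shorten return times. Applying the Ornstein--Weiss theorem to the finite coarsenings of $\xi_A$, we see that the $\liminf$ is at least $\bar h$.

Now let $H(\xi_A)<\infty$, and fix $E$ and $\epsilon>0$. At most $e^{k(\bar h+\epsilon)}$ atoms $D$ of $\zeta_k$ have $\mu_A(D)\ge e^{-k(\bar h+\epsilon)}$, and for a.e.\ $y$ the atom $\zeta_k(y)$ is one of them for all large $k$. Apply (\ref{kac}) to each of the corresponding sets $C=E\cap T^{-m}D$. The points of these sets with $S_{\varphi_C}(1_A)>e^{k(\bar h+2\epsilon)}$ have total measure at most $\mu(A)e^{-k\epsilon}$. By (\ref{incl}) we have $R_n(x)\le\varphi_C(x)$. The Borel--Cantelli lemma shows that the $\limsup$ is at most $\bar h+2\epsilon$.
\end{proof}

For $B\in\mathcal F$ define
$$L_n(B)=\int_B\min(\varphi_B,n)\,d\mu=\mu\Big(\bigcup_{k<n}T^{-k}B\Big),$$
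$$u_n(B)=\int_BS_n(1_B)\,d\mu,\qquad v_n(B)=\frac n{L_n(B)} .$$
Both $u_n(B)$ and $v_n(B)$ are nondecreasing and tend to infinity. The next lemma is in the spirit of Aaronson's estimates \cite[\S\S2.3--2.4]{A}.

\begin{lemma}\label{sandwich}
Let $B\in\mathcal F$, $u_n=u_n(B)$ and $v_n=v_n(B)$.

\noindent{\rm(a)} For a.e.\ $x$ there is $C$ such that, for all large $n$,
$$\frac{v_n}{C\log^2v_n}\le S_n(1_B)(x)\le Cu_n\log^2u_n .$$

\noindent{\rm(b)} Let $B\subset A\in\mathcal F$. If $S_n(1_A)\le b$ on $B$, then $u_n\le b\mu(B)$. If $S_n(1_A)\ge b$ on $B$, then $v_n\ge b/(2\mu(A))$.
\end{lemma}

\begin{proof}
(a) Since $|S_n(1_B)\circ T^m-S_n(1_B)|\le m$, it suffices to consider $x\in B$. Let $n_j$ be the last $n$ with $u_n\le2^j$. Then $\mu(B\cap\{S_{n_j}(1_B)>j^22^j\})\le j^{-2}$. So a.e., for large $j$ and $n_{j-1}<n\le n_j$, we have $S_n(1_B)\le j^22^j$ and $u_n>2^{j-1}$. This is the upper bound.

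If $x\in B$ and $S_n(1_B)(x)\le k$, then $\sum_{i<k}\min(\varphi_B(T_B^ix),n)\ge n$. Markov's inequality gives
$$\mu(B\cap\{S_n(1_B)\le k\})\le k/v_n .$$
Let $m_j$ be the first $n$ with $v_n\ge2^j$, and take $n=m_j$, $k=\lfloor2^j/j^2\rfloor$. Then a.e., for large $j$ and $m_j\le n<m_{j+1}$, we have $S_n(1_B)\ge2^j/j^2$ and $2^j\le v_n<2^{j+1}$. This is the lower bound.

(b) The first claim is clear. For the second, $S_{2n}(1_A)\ge b$ on $\bigcup_{k<n}T^{-k}B$. Integrating gives $bL_n(B)\le2n\mu(A)$.
\end{proof}

A \emph{gauge} is a nondecreasing function $\psi$ on $\mathbb N$ which tends to infinity. Set
$$\alpha_\psi=\sup_{B\in\mathcal F}\liminf_{n\to\infty}\frac{\log v_n(B)}{\psi(n)},\qquad
\beta_\psi=\inf_{B\in\mathcal F}\limsup_{n\to\infty}\frac{\log u_n(B)}{\psi(n)} .$$

\begin{theorem}\label{general}
Let $\psi$ be a gauge and $A\in\mathcal F$. Almost everywhere,
\begin{equation}\label{ab}
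\liminf_{n\to\infty}\frac{\log S_n(1_A)}{\psi(n)}=\alpha_\psi,\qquad\limsup_{n\to\infty}\frac{\log S_n(1_A)}{\psi(n)}=\beta_\psi .
\end{equation}
If $\xi$ is quasi-finite and $h=h_\mu(T,\xi)>0$, then almost everywhere
$$\limsup_{n\to\infty}\frac{\psi(R_n)}{S_n(f)}=\frac h{\alpha_\psi\int f\,d\mu},\qquad
\liminf_{n\to\infty}\frac{\psi(R_n)}{S_n(f)}=\frac h{\beta_\psi\int f\,d\mu},$$
with the conventions $1/0=\infty$ and $1/\infty=0$.
\end{theorem}

\begin{proof}
The two limits in (\ref{ab}) are $T$-invariant, so they are a.e.\ constants $\alpha'$ and $\beta'$. By Hopf's theorem they do not depend on $A$. Lemma \ref{sandwich}(a) gives $\alpha'\ge\alpha_\psi\ge0$ and $\beta'\le\beta_\psi$. If $\gamma<\alpha'$, there are $n_0$ and a set $B\subset A$ of positive measure on which $S_n(1_A)\ge e^{\gamma\psi(n)}$ for all $n\ge n_0$. Then $\alpha_\psi\ge\gamma$ by Lemma \ref{sandwich}(b). In the same way $\beta_\psi\le\gamma$ whenever $\gamma>\beta'$. This proves (\ref{ab}).

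The rest is the interpolation argument of \cite{GKP}. Put $\sigma_n=\log S_{R_n}(1_A)$. By Lemma \ref{first}, $\sigma_n/S_n(1_A)$ has a finite positive limit, so $\sigma_{n+1}/\sigma_n\to1$. For $R_n\le m\le R_{n+1}$,
$$\frac{\psi(R_n)}{\sigma_{n+1}}\le\frac{\psi(m)}{\log S_m(1_A)}\le\frac{\psi(R_{n+1})}{\sigma_n}.$$
Hence $\psi(R_n)/\sigma_n$ has $\limsup$ equal to $1/\alpha_\psi$ and $\liminf$ equal to $1/\beta_\psi$. Multiply by $\sigma_n/S_n(f)$ and use Lemma \ref{first} again.
\end{proof}

\begin{theorem}\label{criterion}
Let $\xi$ be quasi-finite with $h_\mu(T,\xi)>0$. There is a gauge satisfying {\rm(\ref{main})} if and only if
$$\log u_n(B)\sim\log v_n(B)\qquad\text{for some }B\in\mathcal F .$$
In that case a gauge $\psi$ satisfies {\rm(\ref{main})} exactly when $\psi(n)\sim\log u_n(B)$.
\end{theorem}

\begin{proof}
By Theorem \ref{general}, (\ref{main}) is equivalent to $\log S_n(1_A)\sim\psi(n)$ a.e. If $\log u_n(B)\sim\log v_n(B)$, Lemma \ref{sandwich}(a) gives $\log S_n(1_B)\sim\log u_n(B)$ a.e. This proves sufficiency and the last assertion.

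Conversely, suppose that $\log S_n(1_A)\sim\psi(n)$ a.e. By Egorov's theorem this holds uniformly on some $B\subset A$ of positive measure. Lemma \ref{sandwich}(b) gives $\log u_n(B)\le(1+o(1))\psi(n)$ and $\log v_n(B)\ge(1-o(1))\psi(n)$. The two opposite inequalities follow from Lemma \ref{sandwich}(a).
\end{proof}

\section{Pointwise dual ergodic case}

Let $\hat T$ be the transfer operator, so that $\int\hat Tg\cdot g'\,d\mu=\int g\cdot g'\circ T\,d\mu$. The map $T$ is \emph{pointwise dual ergodic} if there is a \emph{return sequence} $a(n)$, which we take nondecreasing, such that
$$\frac1{a(n)}\sum_{k<n}\hat T^kg\to\int g\,d\mu\quad\text{a.e., for all }g\in L^1 .$$
A set $A\in\mathcal F$ is a \emph{Darling--Kac set} if this convergence holds for $g=1_A$ uniformly on $A$. The existence of such a set implies pointwise dual ergodicity \cite[Proposition 3.7.5]{A}.

We need only the following property: there are $B\subset A$ in $\mathcal F$ and $c>0$ with
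\begin{equation}\label{unif}
c^{-1}a(n)\le\sum_{k<n}\hat T^k1_A\le c\,a(n)\quad\text{on $B$, for all large $n$.}
\end{equation}
Every pointwise dual ergodic map has it, by Egorov's theorem. The estimate for $v_n$ in the next lemma is \cite[Lemma 3.8.5]{A}; we include the short proof.

\begin{lemma}\label{dual}
If {\rm(\ref{unif})} holds, then $u_n(B)=O(a(n))$, $v_n(B)\asymp a(n)$, and
$$\log S_n(1_A)=\log a(n)+O(\log\log a(n))\quad\text{a.e.}$$
\end{lemma}

\begin{proof}
We have $u_n(B)=\int_B\sum_{k<n}\hat T^k1_B\,d\mu\le c\mu(B)a(n)$. Let $g=1_B\min(\varphi_B,n)$. The sum $S_n(g)$ adds up the truncated gaps which follow the visits to $B$ before time $n$. So $S_n(g)\le2n$ everywhere, and $S_n(g)\ge n$ on $B$. Therefore
$$n\asymp\int_AS_n(g)\,d\mu=\int g\sum_{k<n}\hat T^k1_A\,d\mu\asymp a(n)L_n(B).$$
The last assertion follows from Lemma \ref{sandwich}(a) and Hopf's theorem.
\end{proof}

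\begin{theorem}\label{pde}
Let $T$ be pointwise dual ergodic with return sequence $a(n)$, or more generally let {\rm(\ref{unif})} hold. If $\xi$ is quasi-finite or $h_\mu(T,\xi)=\infty$, then
\begin{equation}\label{owa}
\lim_{n\to\infty}\frac{\log a(R_n)}{S_n(f)}=\frac{h_\mu(T,\xi)}{\int f\,d\mu}\quad\text{a.e.}
\end{equation}
\end{theorem}

\begin{proof}
Since $R_n\to\infty$, Lemma \ref{dual} gives $\log a(R_n)\sim\log S_{R_n}(1_A)$ a.e. Apply Lemma \ref{first}.
\end{proof}

\begin{remark}
Let $T$ be as above and let $\xi$ be a quasi-finite generator of positive entropy. By Theorem \ref{general} and Lemma \ref{dual}, formula (\ref{gkp}) holds if and only if $\log a(n)/\log n\to\alpha$. Quasi-finiteness is not stated in the preprint version of \cite{GKP}, but it is used there when the Ornstein--Weiss theorem is applied to $\xi_A$. Example \ref{four} shows that it cannot be omitted.
\end{remark}

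\begin{remark}
Theorem \ref{pde} applies to every irreducible null recurrent Markov chain, with $\xi$ the partition into states and $a(n)=\sum_{k<n}p^{(k)}_{oo}$ for a fixed state $o$. Indeed, for the core $A=\{x_0=o\}$ the sum in (\ref{unif}) equals $a(n)$ on $A$. Also the excursions are independent, so either $H(\xi_A)<\infty$ or $h_\mu(T,\xi)=\infty$.
\end{remark}

Quasi-finite partitions are plentiful unless the return sequence grows very slowly. The following is essentially \cite[Proposition 3.1]{AP}.

\begin{proposition}\label{llb}
Assume {\rm(\ref{unif})}. Then $\int_B\log\varphi_B\,d\mu<\infty$ if and only if $\sum1/(na(n))<\infty$. In that case every partition made of $X\setminus B$ and finitely many subsets of $B$ is quasi-finite, and the entropies of these partitions have supremum $h_\mu(T)$.
\end{proposition}

\begin{proof}
We have $\sum_n\min(m,n)/n^2\asymp1+\log m$ and $L_n(B)\asymp n/a(n)$, which gives the equivalence. A law on $\mathbb N$ with a finite logarithmic moment has finite entropy. Finally, $\xi_B$ is the join of an arbitrary finite partition of $B$ with the partition by $\varphi_B$.
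\end{proof}

\section{Manneville--Pomeau like maps}

We consider maps $T:[0,1]\to[0,1]$ with the following properties.
\begin{enumerate}
\item For some $c_0\in(0,1)$, the restrictions of $T$ to $I_0=[0,c_0]$ and $I_1=(c_0,1]$ extend to increasing $C^2$ diffeomorphisms onto $[0,1]$.
\item Both extensions have derivative greater than $1$, except that $T'(0)=1$.
\item $T$ is convex near $0$.
\end{enumerate}
Nothing is assumed about the order of tangency at $0$.

We recall some standard facts (\cite{T}, \cite[\S4.8]{A}). The map $T$ has an infinite conservative ergodic invariant measure $\mu$ equivalent to Lebesgue measure. Its density is bounded away from $0$ and $\infty$ on $A=I_1$. The partition $\xi=\{I_0,I_1\}$ generates. Every branch of $F=T_A$ is onto $A$, and $F'\ge\lambda>1$. Moreover, there is $D$ such that $(F^k)'$ varies by at most a factor $D$ on each branch of $F^k$, for all $k$.

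Let $c_k\in I_0$ be defined by $Tc_k=c_{k-1}$, and put
$$a(n)=\frac n{c_0+\dots+c_{n-1}} .$$

\begin{theorem}\label{ball}
For such a map, {\rm(\ref{owa})} holds whether the entropy is finite or not. Moreover, for a.e.\ $x$,
$$\log a(\tau_r(x))=\log\frac1r+O\Big(\log\log\frac1r\Big)\qquad\text{as }r\to0 .$$
\end{theorem}

\begin{proof}
On $A$, the function $\hat T^k1_A$ is a sum over inverse branches of iterates of $F$. By bounded distortion its values at any two points of $A$ are comparable, uniformly in $k$. So (\ref{unif}) holds with $B=A$ and the sequence $u_n(A)$. Since $\mu(A\cap\{\varphi_A>n\})\asymp c_{n-1}$, Lemma \ref{dual} gives $u_n(A)\asymp v_n(A)\asymp a(n)$. Thus (\ref{unif}) holds for $a(n)$.

Bounded distortion also gives $\mu_A(Z\cap F^{-1}E)\le C\mu_A(Z)\mu_A(E)$ for $Z\in\xi_A$ and $E\subset A$. Hence $h_{\mu_A}(F,\eta)\ge H(\eta)-\log C$ for finite coarsenings $\eta$ of $\xi_A$. So $\xi$ is quasi-finite or has infinite entropy, and Theorem \ref{pde} applies.

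Let $N_r=S_{\tau_r}(1_A)$. Cut $[0,1]$ into $2^{j+1}$ equal intervals and apply (\ref{kac}) to each. This gives $\mu\{N_{2^{-j}}>j^22^j\}\le2\mu(A)/j^2$. So a.e.\ $N_{2^{-j}}\le j^22^j$ for large $j$.

On a branch interval $Z$ of $F^k$, the derivative of $F^kx-x$ is at least $(1-\lambda^{-1})|A|/(D|Z|)$. Summing over $Z$, the set $\{x\in A:|F^kx-x|<r\}$ has Lebesgue measure at most $Cr$, uniformly in $k\ge1$. Take $r=2^{-j}$ and sum over $k\le2^j/j^2$. By the Borel--Cantelli lemma, for a.e.\ $x\in A$ we have $N_{2^{-j}}(x)\ge2^j/j^2$ for large $j$. For a.e.\ other point $x$, some $y=T^mx$ lies in $A$ and $T^m$ is Lipschitz near $x$. Then $N_r(x)\ge N_{C'r}(y)-m$ for some $C'$ and all small $r$.

By monotonicity in $r$, we get $\log N_r=\log\frac1r+O(\log\log\frac1r)$ a.e. Now apply Lemma \ref{dual} at $n=\tau_r$.
\end{proof}

If $Tx=x+\kappa x^z+o(x^z)$ with $\kappa>0$ and $z\ge2$, then $c_k\asymp k^{-1/(z-1)}$. We obtain
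$$\log\tau_r=(z-1)\log\tfrac1r+O(\log\log\tfrac1r),$$
which is the exponent of \cite[Theorem 4.1]{GKP} with an error term. If $Tx=x+x^{1+\gamma}\exp(-x^{-\gamma})$ near $0$, with $\gamma>0$, then $\exp(c_k^{-\gamma})\sim\gamma k$ and $a(n)\sim(\log n)^{1/\gamma}$. In this case
$$\frac{\log\log\tau_r}{-\log r}\to\gamma,\qquad\frac{\log\log R_n}{S_n(f)}\to\frac{\gamma\,h_\mu(T)}{\int f\,d\mu}\quad\text{a.e.}$$

\section{Counterexamples}

Let $(\Omega,P,F)$ be an ergodic probability preserving system and let $\varphi:\Omega\to\mathbb N$ be nonintegrable. The \emph{tower} with height $\varphi$ is $X=\{(\omega,s):0\le s<\varphi(\omega)\}$, with $P$ times counting measure. The map $T$ raises $s$ by one and sends the top $(\omega,\varphi(\omega)-1)$ to $(F\omega,0)$. We identify $\Omega$ with the base and write $\varphi_i=\varphi\circ F^i$. Then $h_\mu(T)=h_P(F)$. Below, $\epsilon_0,\epsilon_1,\dots$ are independent fair bits.

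The first example has no gauge at all. It is \emph{boundedly rationally ergodic}, which means that $\sup_\Omega S_n(1_\Omega)=O(u_n(\Omega))$. So this property cannot replace pointwise dual ergodicity in Theorem \ref{pde}.

\begin{example}\label{nogauge}
Let $q_j=2^{2^j}$ and $M_j=q_1\cdots q_j$, with $M_0=1$. Define words by
$$W_0=1,\qquad W_j=(W_{j-1}0^{s_j})^{q_j/2}\,W_{j-1}^{q_j/2},\qquad s_j=q_j|W_{j-1}| .$$
Let $F$ be the product of the odometer with digits $0\le y_j<q_j$ and the shift on the bits $\epsilon_i$. Let $j$ be the first index with $y_j\ne q_j-1$. Put $\varphi=1+s_j$ if $y_j<q_j/2$, and $\varphi=1$ otherwise. For each $j$, the sequence $1_\Omega(T^nx)$ is made of copies of $W_j$ separated by zeros, and $y_j$ tells in which copy of $W_{j-1}$ the point lies.

Since $P(\varphi=1+s_j)=1/(2M_{j-1})$, the height has infinite mean and finite entropy. So the partition made of $X\setminus\Omega$ and the two sets $\Omega\cap\{\epsilon_0=0\}$, $\Omega\cap\{\epsilon_0=1\}$ is quasi-finite, with entropy $\log2$.

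Let $|W_{j-1}|\le n<|W_j|$ and $b=M_{j-1}\min(n/|W_{j-1}|,q_j)$. A window of length $n$ meets at most $3n/|W_{j-1}|$ copies of $W_{j-1}$ and at most two copies of $W_j$. So $S_n(1_\Omega)\le3b$. On the set $\{q_j/2\le y_j<3q_j/4\}$, of measure $1/4$, at least $q_j/4$ further copies of $W_{j-1}$ follow without gaps. So $S_n(1_\Omega)\ge b/8$ there. This proves bounded rational ergodicity.

For $n=s_j$ we get $S_n(1_\Omega)\ge M_j/8$ on a set of measure $1/4$. On the other hand $S_n(1_\Omega)\le M_{j-1}$ on $\{y_j<q_j/2\}$. As $\log M_j/\log M_{j-1}\to2$, no gauge has $\log S_n(1_\Omega)\sim\psi(n)$ a.e. By Theorem \ref{general}, (\ref{main}) fails for every gauge and every quasi-finite partition of positive entropy.
\end{example}

The second example shows that a finite generator can violate (\ref{gkp}), even in a renewal system with $\alpha=1/2$.

\begin{example}\label{four}
Let $\omega=(\varphi_i,\epsilon_i)_{i\ge0}$ have independent coordinates with $P(\varphi_i>r)=(r+1)^{-1/2}$, and let $F$ be the shift. On $\Omega\times\{0,1,2,\dots\}$ give level $r$ the weight $P(\varphi_0>r)$, and put
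$$T(\omega,r)=(\omega,r-1)\quad(r\ge1),\qquad T(\omega,0)=(F\omega,\varphi_0-1).$$
The entropy is finite. The level $\Omega=\{r=0\}$ is a Darling--Kac set with independent return times, and $a(n)\sim c\sqrt n$. The four-set partition according to $(\min(r,1),\epsilon_r)$ generates, and two of its atoms have finite measure.

Let $x\in\Omega$, $k=S_n(1_\Omega)(x)$ and $M=\max_{i\le k-2}\varphi_i$. The visits to $\Omega$ reveal $\epsilon_0,\dots,\epsilon_{k-1}$, and excursion number $i\le k-2$ reveals $\epsilon_{i+2},\dots,\epsilon_{i+\varphi_i}$. So the $n$-name of $x$ determines $\epsilon_0,\dots,\epsilon_M$. The Ornstein--Weiss theorem for the bits gives $\log R_n\ge(\log2-o(1))M$. By the Borel--Cantelli lemma, $M\ge k^{3/2}$ eventually. Thus $\log R_n/S_n(1_\Omega)\to\infty$ a.e.\ on $\Omega$.
\end{example}

In Example \ref{four} a better partition is available. We now construct systems in which none is. The heights will look independent over long stretches, while they are read from a source of finite entropy. Other towers whose heights carry much more information than the base entropy suggests appear in \cite[Example 2.1]{AP} and \cite{JR}.

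We use the following observation. If $Z_i$, $i\in I$, are finitely many independent integer random variables with laws $p_i$, then for every $s$,
\begin{equation}\label{one}
E\Big[1_{\{\sum_IZ_i=s\}}\max_{i\in I}\frac1{p_i(Z_i)}\Big]\le|I|\le2^{|I|}.
\end{equation}
To see this, bound the maximum by the sum. Once the other variables are fixed, only one value of $Z_i$ is allowed, so each term contributes at most $1$.

\begin{lemma}\label{blocks}
Let $g_0,g_1,\dots$ be i.i.d.\ nonnegative variables with infinite mean. Let $0<\delta\le1$ and $K>0$. Almost surely, for all large $n$ and all integers $0\le i_0<\dots<i_d\le n$ with $d\ge\delta n$,
$$\sum_{\nu=1}^d\ \max_{i_{\nu-1}\le i<i_\nu}g_i\ge Kn .$$
\end{lemma}

\begin{proof}
Let $c=\log(4/\delta)$. For an integer $t\ge1$ put $\pi_t=P(g_0\ge t)$ and $w=\lceil c/\pi_t\rceil\le2c/\pi_t$. Cut the nonnegative integers into segments of length $w$. A segment contains no index with $g_i\ge t$ with probability at most $\delta/4$. By the strong law, for large $n$ at most $\delta n/(3w)$ of the segments meeting $[0,n]$ are of this kind.

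At least $\delta n/w$ segments contain some $i_\nu$. So at least $2\delta n/(3w)$ segments contain both some $i_\nu$ and an index with $g_i\ge t$. Discard the first and the last of them, and choose one such index in each of the others. The chosen indices lie in $[i_0,i_d)$. No block $[i_{\nu-1},i_\nu)$ contains three of them, since the middle segment would then contain no endpoint of a block.

Hence for large $n$ at least $\delta n/(4w)\ge\delta n\pi_t/(8c)$ blocks have maximum at least $t$. Sum over $t\le M$, where $M$ is chosen so that $\sum_{t\le M}\pi_t>8cK/\delta$.
\end{proof}

For a random variable $Y$ with values in $\mathbb N$, and independent copies $Y_i$, let $U_Y(n)=\sum_{m\ge0}P(Y_1+\dots+Y_m\le n)$.

\begin{lemma}\label{renewal}
If $Y$ and $Z$ have infinite means and $P(Y>t)\sim P(Z>t)$, then $U_Y(n)\sim U_Z(n)$.
\end{lemma}

\begin{proof}
Let $Y(s)$ and $Z(s)$ be compound Poisson processes of rate one with these jump laws. Then $U_Y(n)=\int_0^\infty P(Y(s)\le n)\,ds$, and likewise for $Z$. Given $\delta>0$, choose $K$ with $P(Z>t)\le(1+\delta)P(Y>t)$ for $t\ge K$. Write $Z(s)=Z'(s)+Z''(s)$, where $Z'$ collects the jumps larger than $K$. Comparing the tails of the jump measures, we see that $Z'(s)$ is stochastically smaller than $Y((1+\delta)s)$. With $\tilde Y$ an independent copy of $Y$,
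\begin{align*}
P\big(Y((1+2\delta)s)\le n\big)&\le P\big(Z'(s)+\tilde Y(\delta s)\le n\big)\\
&\le P\big(Z(s)\le n\big)+P\big(\tilde Y(\delta s)<Z''(s)\big).
\end{align*}
The last term decays exponentially in $s$ by Chernoff's bound, because $Z''$ has bounded jumps and $Y$ has infinite mean. Integrating gives $U_Y(n)\le(1+2\delta)U_Z(n)+O(1)$. Now exchange $Y$ and $Z$.
\end{proof}

\begin{theorem}\label{sharp}
Let $p$ be a probability on $\mathbb N$ with $H(p)=\infty$. There is a pointwise dual ergodic $T$ with $0<h_\mu(T)<\infty$, having a Darling--Kac set whose return time has law $p$, such that for every partition $\xi$
$$\limsup_{n\to\infty}\frac{\log a(R_n)}{S_n(f)}=\infty\quad\text{a.e.}$$
\end{theorem}

By contrast, if a set $B\in\mathcal F$ has a return time law of finite entropy, then all the partitions described in Proposition \ref{llb} are quasi-finite, and Theorem \ref{pde} applies to them.

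\begin{proof}
\emph{Step 1: the construction.} Let $\omega=(\ell_i,\epsilon_i)_{i\ge0}$ have independent coordinates with $P(\ell_i=j)=1/(j(j+1))$ for $j\ge1$. The one-sided shift $F$ has finite positive entropy. Let $Q:(0,1]\to\mathbb N$ be nonincreasing and carry Lebesgue measure to $p$. Given integers $0<N_1<N_2<\cdots$, to be chosen in Step 3, put $D(j,t)=N_1+\dots+N_{2^j3^t}$ and
$$\varphi=Q\Big(\frac1{\ell_0+1}+\frac1{\ell_0(\ell_0+1)}\sum_{t\ge1}2^{-t}\epsilon_{D(\ell_0,t)}\Big).$$
The argument of $Q$ is uniformly distributed, so $\varphi$ has law $p$. In particular it is nonintegrable. Let $T$ be the tower with height $\varphi$.

The conditional law $p_j$ of $\varphi$ given $\ell_0=j$ has finite support and does not depend on the $N$'s. Put
$$g_i^J=-1_{\{\ell_i\ge J\}}\log p_{\ell_i}(\varphi_i).$$
Since $H(\ell_0)<\infty$, we have $H(\varphi\mid\ell_0)=\infty$. So $g_i^J$ has infinite mean for every $J$.

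If $(j,t)\ne(j',t')$, then $|D(j,t)-D(j',t')|\ge N_{\max(j,j')}$. So a height $\varphi_i$ with $i<N_J$ and $\ell_i\ge J$ shares no bit with any other $\varphi_{i'}$, $i'<N_J$. This gives the following property.
\begin{itemize}
\item[($*$)] Given all the $\ell_i$, the heights $\varphi_i$ with $i<N_J$ and $\ell_i\ge J$ have laws $p_{\ell_i}$. They are independent of each other and of the remaining heights with $i<N_J$.
\end{itemize}
In particular $(g_i^J)_{i<N_J}$ is i.i.d., with a marginal law that does not depend on the $N$'s.

\emph{Step 2: $\Omega$ is a Darling--Kac set.} We have $Y\le\varphi\le Z$, where $Y=Q(1/\ell_0)$ and $Z=Q(1/(\ell_0+1))$. On $\Omega$,
$$\sum_{k=0}^n\hat T^k1_\Omega=\sum_{m\ge0}\hat F^m1_{\{\varphi_0+\dots+\varphi_{m-1}\le n\}} .$$
The operator $\hat F^m$ sends a function of the first $m$ coordinates to its mean. So this sum lies between $U_Z(n)$ and $U_Y(n)$. For large $t$, let $j$ be least with $Q(1/j)>t$. Then $P(Y>t)=1/j$ and $P(Z>t)=1/(j-1)$. Hence $U_Y\sim U_Z$ by Lemma \ref{renewal}.

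\emph{Step 3: block sums do not repeat.} Given $J$ and $k$, put $n=Jk$. Let $\mathcal E_J\subset\Omega$ be the event that there are $d\ge k/J$ and integers
$$0\le i_0<\dots<i_d\le n,\qquad i_d\le i_0'<\dots<i_d'\le i_0'+n,\qquad i_0'\le e^n,$$
such that
\begin{equation}\label{match}
\Big|\sum_{i_{\nu-1}\le i<i_\nu}\varphi_i-\sum_{i'_{\nu-1}\le i<i'_\nu}\varphi_i\Big|\le J\qquad(1\le\nu\le d).
\end{equation}
Assume $N_J>e^n+n$, and let $K=5+\log(4J+2)$. There are at most $e^{4n}$ choices of the integers. Fix one, and let $\Gamma=\sum_\nu\max_{i_{\nu-1}\le i<i_\nu}g_i^J$.

Condition on all the $\ell_i$, and on all heights with $i<N_J$ except those with $i<i_d$ and $\ell_i\ge J$. By ($*$) the blocks $[i_{\nu-1},i_\nu)$ are then independent, and (\ref{match}) allows $2J+1$ values for each block sum. By (\ref{one}),
$$E\big[1_{\{(\ref{match})\text{ holds}\}}e^\Gamma\big]\le(2J+1)^d\,2^n\le(4J+2)^n .$$
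So the probability that (\ref{match}) holds and $\Gamma\ge Kn$ is at most $e^{-5n}$.

It follows that $P(\mathcal E_J)$ is at most $e^{-n}$ plus the probability that the conclusion of Lemma \ref{blocks}, with $\delta=J^{-2}$, fails at $n$ for $(g_i^J)$. This bound does not depend on the $N$'s and tends to $0$ as $k\to\infty$. Choose $k=k_J\ge J$ which makes it at most $1/J$. Then choose $N_J>\max(N_{J-1},e^n+n)$. We obtain $P(\mathcal E_J)\to0$.

\emph{Step 4: arbitrary partitions.} Let $A$ be a core of $\xi$. Coarsening $\xi$, we may assume that $\xi=\{A,X\setminus A\}$. Then $\rho_k(x)$, defined in Lemma \ref{first}, is the first time under $T_A$ at which the first $k$ return times of $x$ to $A$ are repeated. By (\ref{low}) and Lemma \ref{dual}, it suffices to prove that $\limsup\frac1k\log\rho_k=\infty$ a.e.\ on $A$. Suppose instead that $\rho_{2k}\le e^{K_0k}$ for all $k$ on a set $G\subset A$ of positive measure.

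Choose $m$ with $\mu(A\cap\{s\ge m\})<\mu(A)/10$, and call the points of $A\cap\{s<m\}$ \emph{low}. For $x=(\omega,s)\in A$ let $b_j(x)$ count the returns to $\Omega$ from $x$ up to $T_A^jx$, so that $T_A^jx$ lies over $F^{b_j}\omega$. By Hopf's theorem $b_j/j\to1/\mu(A)$ a.e. Put $C=1+1/\mu(A)$. After shrinking $G$, we may assume that $b_j\le Cj$ on $G$ for all $j$ beyond some constant.

Call $x\in A$ \emph{regular} if $b_k(x)\le Ck$ and at least $4k/5$ of the points $x,\dots,T_A^{k-1}x$ are low. Let $G_k$ be the set of $x$ such that $T_A^jx$ is regular for all $0\le j\le2k$. By the ergodic theorem, $\mu(A\setminus G_k)\to0$. The map $\Theta_kx=T_A^{\rho_{2k}(x)}x$ preserves $\mu_A$, because it is the first return map on each atom of $\zeta_{2k}$. Hence
\begin{equation}\label{big}
\mu(G\cap G_k\cap\Theta_k^{-1}G_k)\to\mu(G)>0 .
\end{equation}

Let $x=(\omega,s)$ lie in this intersection, and put $\rho=\rho_{2k}(x)$. If $\rho\ge k$, let $\rho'=\rho$. Otherwise the first $2k+\rho$ return times of $x$ have period $\rho$, and we let $\rho'<k+\rho$ be the least multiple of $\rho$ which is at least $k$. In both cases $x$ and $x'=T_A^{\rho'}x$ are regular and have the same first $k$ return times.

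For at least $3k/5$ indices $j<k$, both $T_A^jx$ and $T_A^jx'$ are low. Keep every $m$-th such index. This gives $j_0<\dots<j_d$ with $d\ge3k/(5m)-1$. Put $i_\nu=b_{j_\nu}(x)$ and $i_\nu'=b_{\rho'+j_\nu}(x)$. A column of the tower has at most $m$ low points, so both sequences are strictly increasing. Moreover, for large $k$,
$$i_d\le Ck,\qquad i_d\le i_0'\le C(e^{K_0k}+3k),\qquad i_d'-i_0'\le Ck .$$
The time from visit $j_{\nu-1}$ to visit $j_\nu$ is the same for $x$ and $x'$. It differs by less than $m$ from each of the two sums in (\ref{match}).

So for large $J$ and $k=k_J$ we have $\omega\in\mathcal E_J$. The projection of $\mu_A$ to $\Omega$ is absolutely continuous with respect to $P$, and $P(\mathcal E_J)\to0$. This contradicts (\ref{big}).
\end{proof}

Together with Proposition \ref{llb}, this gives the exact threshold.

\begin{corollary}
Let $a(n)$ be the return sequence of a pointwise dual ergodic map. The following are equivalent.
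\begin{enumerate}
\item $\sum1/(na(n))<\infty$.
\item Every pointwise dual ergodic map of finite entropy with return sequence $\asymp a(n)$ has a partition satisfying {\rm(\ref{owa})}.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{llb} and Theorem \ref{pde} show that (1) implies (2). Suppose that the series diverges. Take $B$ as in (\ref{unif}) for the given map, and let $V$ have the law of $\varphi_B$. Then $E\log V=\infty$. Given $V$, let $V'$ be uniform on $\{V,\dots,2V-1\}$. Then $H(V')\ge H(V'\mid V)=E\log V=\infty$. Apply Theorem \ref{sharp} to the law of $V'$. By Lemma \ref{dual}, the new return sequence is $\asymp n/E\min(V',n)\asymp n/E\min(V,n)\asymp a(n)$.
\end{proof}

\section{Markov chains of infinite entropy}

When the return times are truly independent, infinite Shannon entropy passes to every factor. As in \cite{AP}, a factor is a $\sigma$-finite invariant sub-$\sigma$-algebra, and $T$ is called quasi-finite if the return time to some set in $\mathcal F$ has finite entropy.

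\begin{theorem}\label{markov}
Suppose that the successive return times to some $\Omega\in\mathcal F$ are independent, with a law $p$ such that $H(p)=\infty$. Then $h_\mu(T,\xi)=\infty$ for every partition $\xi$. In particular $T$ is not quasi-finite and has no factor of finite Krengel entropy.
\end{theorem}

\begin{proof}
For $A\in\mathcal F$ let $h(A)$ be the entropy of the return time process of $A$ under $T_A$, so that $h_\mu(T,\{A,X\setminus A\})=\mu(A)h(A)$. We must show that $h(A)=\infty$.

The sets $A$ and $T^{-m}A$ have return time processes with the same law. So we may assume that $B=A\cap\Omega$ has positive measure. The factor of $T_A$ generated by $\varphi_A$ and $1_B$ has entropy at most $h(A)+\log2$, and $\varphi_B$ is measurable with respect to it. Abramov's formula gives $\mu(B)h(B)\le\mu(A)(h(A)+\log2)$. Thus it suffices to prove that $h(B)=\infty$.

Put $P=\mu_\Omega$, $F=T_\Omega$, $\varphi_i=\varphi_\Omega\circ F^i$ and $g_i=-\log p(\varphi_i)$. The $g_i$ are i.i.d.\ with infinite mean. For $\omega\in B$ let $0=i_0<i_1<\cdots$ be the times at which the $F$-orbit visits $B$. The return times to $B$ are the sums of the $\varphi_i$ over the blocks $[i_{\nu-1},i_\nu)$, and $i_d/d\to1/P(B)$. By Lemma \ref{blocks} and the ergodic theorem for $T_B$, the function $G=\max_{i<i_1}g_i$ is not integrable on $B$.

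Given $K$, choose $M$ with $\int G\,1_{\{\varphi_B\le M\}}\,d\mu_B>K$. Let $\eta$ be the finite partition of $B$ by $\min(\varphi_B,M+1)$, let $h'$ be its entropy under $T_B$, and put $c=2/P(B)$. For large $d$, the ergodic and Shannon--McMillan--Breiman theorems give a subset of $B$ of $P$-measure at least $P(B)/2$ on which the following hold.
\begin{enumerate}
\item The $\eta$-name of length $d$ belongs to a list of at most $e^{d(h'+1)}$ names.
\item $i_d\le cd$.
\item The maxima of $g_i$ over those of the first $d$ blocks whose sum is at most $M$ add up to at least $Kd$.
\end{enumerate}
Fix a name in the list and one of the at most $2^{cd}$ choices of $i_1,\dots,i_d$. The name prescribes the blocks occurring in (3), and also their sums. By independence, (\ref{one}) and Markov's inequality, the probability that these blocks have the prescribed sums and satisfy (3) is at most $2^{cd}e^{-Kd}$. Therefore
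$$P(B)/2\le e^{d(h'+1-K)}4^{cd}.$$
Letting $d\to\infty$ gives $h(B)\ge h'\ge K-1-c\log4$. Since $K$ is arbitrary, $h(B)=\infty$.
\end{proof}

\begin{corollary}
The simple random walk on $\mathbb Z^2$ is not quasi-finite and has no factor of finite Krengel entropy. For its one-sided shift and every partition, $\log\log R_n/S_n(f)\to\infty$ a.e.
\end{corollary}

\begin{proof}
The return times to the origin are independent. Their law satisfies $p(n)=O(1/n)$ and $\sum_{m>n}p(m)\sim\pi/\log n$ \cite{DE}. Hence $H(p)\ge\sum p(n)\log n-O(1)=\infty$, and Theorem \ref{markov} applies. The last claim is Theorem \ref{pde} with $a(n)\asymp\log n$.
\end{proof}

\end{document}
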